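\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A solenoidal cut-off for Stokes resolvent estimates]{A Solenoidal Cut-off for Stokes Resolvent Estimates in Spaces of Bounded Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stokes resolvent, bounded solenoidal fields, analytic semigroups}

\begin{abstract}
Abe, Giga and Hieber proved an $L^\infty$-type resolvent estimate for the Stokes equations in strictly admissible, uniformly $C^2$-domains. We give a short proof of their theorem. The cut-off function is applied to a primitive of the velocity, taken in a direction transversal to the boundary. The localized velocity is then again solenoidal, and the new external force obeys a pointwise bound. The ordinary $L^p$-resolvent estimate, used in the domain itself, completes the argument. No inhomogeneous divergence condition, Sobolev norm of negative order or compactness argument enters the proof of the estimate.
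\end{abstract}

\maketitle

\section{Introduction and main results}

The semigroup treatment of the Navier--Stokes equations rests on resolvent estimates for the linear Stokes equations. In $L^p$, $1<p<\infty$, these go back to Solonnikov \cite{So} and Giga \cite{Gi}. Farwig and Sohr \cite{FS} extended them to velocities with prescribed divergence, and Farwig, Kozono and Sohr \cite{FKS} to general unbounded domains. For $p=\infty$, the half space was treated by explicit formulas in \cite{DHP}, and bounded and exterior domains by a blow-up argument in \cite{AG1}, \cite{AG2}. Abe, Giga and Hieber \cite{AGH} then estimated directly the solutions of
\begin{align}
\lambda v-\Delta v+\nabla q&=f\quad\text{in }\Omega,\label{s1}\\
\dv v&=0\quad\text{in }\Omega,\label{s2}\\
v&=0\quad\text{on }\partial\Omega,\label{s3}
\end{align}
for $\lambda$ in $\Sigma_{\vartheta,\delta}=\{\lambda\in\mathbf{C}\mid |\arg\lambda|<\vartheta,\ |\lambda|>\delta\}$. Our purpose is to simplify the proof of their estimate.

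We keep their notation. Let $B_x(r)$ be the open ball with center $x$ and radius $r$, and let $\Omega_{x,r}=\Omega\cap B_x(r)$. For $p>n$ and $r=|\lambda|^{-1/2}$, put
\[
M_p(v,q)(x,\lambda)=\frac{|v(x)|}{r^{2}}+\frac{|\nabla v(x)|}{r}
+r^{-n/p}\Big(\|\nabla^2v\|_{L^p(\Omega_{x,r})}+\|\nabla q\|_{L^p(\Omega_{x,r})}\Big).
\]
The estimate in question is
\begin{equation}\label{main}
\sup_{x\in\Omega}M_p(v,q)(x,\lambda)\le C\|f\|_{L^\infty(\Omega)},\qquad\lambda\in\Sigma_{\vartheta,\delta}.
\end{equation}

Let $C^\infty_{c,\sigma}(\Omega)$ be the space of smooth solenoidal fields with compact support in $\Omega$. Its closures in $L^\infty$ and in $L^s$, $s<\infty$, are $C_{0,\sigma}(\Omega)$ and $L^s_\sigma(\Omega)$. The space $L^\infty_\sigma(\Omega)\supset C_{0,\sigma}(\Omega)$ consists of the bounded fields $f$ with $\int_\Omega f\cdot\nabla\varphi\,dx=0$ whenever $\nabla\varphi\in L^1(\Omega)$. We write $d_\Omega$ for the distance to $\partial\Omega$, $n_\Omega$ for the outer unit normal, and $\|w\|_{L^\infty_d(\Omega)}=\|d_\Omega w\|_{L^\infty(\Omega)}$.

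Following \cite{AG2}, a domain is \emph{strictly admissible} if there is a constant $C_\Omega$ such that
\begin{equation}\label{adm}
\|\nabla P\|_{L^\infty_d(\Omega)}\le C_\Omega\|W\|_{L^\infty(\partial\Omega)}
\end{equation}
whenever $W$ is a bounded tangential field, $\nabla P\in L^\infty_d(\Omega)$, and
\begin{equation}\label{neu}
\int_\Omega P\Delta\varphi\,dx=\int_{\partial\Omega}W\cdot\nabla\varphi\,d\mathcal H^{n-1}
\end{equation}
for all $\varphi\in C^2_c(\bar\Omega)$ with $\partial\varphi/\partial n_\Omega=0$ on $\partial\Omega$. Bounded and exterior domains of class $C^3$ have this property \cite[Theorem 2.5]{AG1}, \cite[Theorem 3.1]{AG2}.

By a \emph{solution} of \eqref{s1}--\eqref{s3} we always mean one with
\begin{equation}\label{class}
v\in W^{2,p}_{\loc}(\bar\Omega)\cap L^\infty(\Omega),\qquad \nabla q\in L^p_{\loc}(\bar\Omega)\cap L^\infty_d(\Omega).
\end{equation}
We prove the main theorem of \cite{AGH} in the following form.

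\begin{thm}\label{T1}
Let $\Omega\subset\R^n$, $n\ge2$, be a strictly admissible, uniformly $C^2$-domain, and let $p>n$ and $\vartheta\in(\pi/2,\pi)$. There are constants $\delta$ and $C$ such that every solution of \eqref{s1}--\eqref{s3} with $f\in L^\infty_\sigma(\Omega)$ and $\lambda\in\Sigma_{\vartheta,\delta}$ satisfies \eqref{main}.
\end{thm}

The generation results \cite[Theorems 1.2 and 1.3]{AGH} follow by approximation. For completeness we define the Stokes operator and carry out this step in Appendix A.

\begin{thm}\label{T2}
{\rm(i)} For $\Omega$ as in Theorem \ref{T1}, the Stokes operator on $C_{0,\sigma}(\Omega)$ is the generator of an analytic $C_0$-semigroup of angle $\pi/2$.

{\rm(ii)} For a bounded or exterior domain of class $C^3$, the Stokes operator on $L^\infty_\sigma(\Omega)$ is the generator of an analytic semigroup of angle $\pi/2$, which is not strongly continuous at $t=0$.
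\end{thm}

\begin{rems}
(i) The condition $v\in L^\infty(\Omega)$ is no restriction of the result, since \eqref{main} implies it. It is automatic in a bounded domain. In the arXiv version of \cite{AGH} it is left implicit: the proof there takes for granted that the left-hand side of \eqref{main} is finite. It cannot simply be omitted. In $\Omega=\{|x|>1\}$, the pair $v=\phi(|x|)(-x_2,x_1,0,\dots,0)$, $q=0$ satisfies \eqref{s1}--\eqref{s3} with $f=0$ if $\phi''(t)+(n+1)\phi'(t)/t=\lambda\phi(t)$, $\phi(1)=0$ and $\phi'(1)=1$.

(ii) The proof in \cite{AGH} adapts the method of Masuda \cite{Ma} and Stewart \cite{St}, in which $v$ is replaced by $\theta v$ for a cut-off function $\theta$. Since $\dv(\theta v)=v\cdot\nabla\theta$, it needs the theory of \cite{FS} in auxiliary domains, and a bound for $\lambda v\cdot\nabla\theta$ in a dual Sobolev norm. That bound is the most delicate part and involves boundary integrals of the pressure. The proof also uses two inequalities established by compactness, and treats $p>2n$ before $p>n$. Geng and Shen \cite{GS} and Shen \cite{Sh} have streamlined the method and carried it to $C^1$-domains and to Lipschitz domains of dimension two and three. They too use the inhomogeneous divergence condition, the dual norm and the boundary integrals. All of these steps are absent below. A different proof, by blow-up, is given in \cite{AGSS}, and further results for rough boundaries are in \cite{BG}. We make no claim about rough boundaries or other boundary conditions.

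(iii) From \cite{Ma}, \cite{St}, \cite{AGH} we retain the plan of localizing on a large multiple of the scale $|\lambda|^{-1/2}$ and absorbing the errors. The use of the Neumann problem for the pressure is due to Abe and Giga. Cutting off a potential in order to preserve incompressibility is a classical device of Leray and Hopf; see \cite{Ho}. Our contribution is the observation that one particular potential, a line integral of $v$, inherits the resolvent equation and so makes every error term explicit.

(iv) The only result on the Stokes equations that we quote in proving Theorem \ref{T1} is the ordinary $L^p$-resolvent estimate for solenoidal velocities (Proposition \ref{Lp}).
\end{rems}

The proof has three steps. Let $r=|\lambda|^{-1/2}$ and $L=\eta r$, where $\eta$ is large.

\smallskip\noindent
(i) (Solenoidal cut-off) Where $\Omega$ is given by $x_n>h(x')$, we set
\[
V(x)=\int_{h(x')}^{x_n}v(x',s)\,ds,\qquad u=\partial_n(\theta V)-\dv(\theta V)\,e_n,
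\]
with a cut-off function $\theta$ on the scale $L$. The field $u$ is solenoidal, vanishes on $\partial\Omega$, and equals $v$ where $\theta\equiv1$.

\smallskip\noindent
(ii) (Pointwise error bound) Up to a boundary value of $\nabla v$, the field $(\lambda-\Delta)V$ is the vertical integral of $f-\nabla q$. Hence the pressure enters the equation for $u$ only through integrals of $|\nabla q|$ over vertical segments. Since $|\nabla q|\le C/d_\Omega$, these grow only like $\log\eta$, and they come with a factor $1/L$.

\smallskip\noindent
(iii) (Absorption) Passing from $L^p$ to $L^\infty$ costs a factor $\eta^{n/p}$. The errors therefore carry the factor $\eta^{n/p-1}\log\eta$, which is small for every $p>n$.

\smallskip
Section 2 contains the cut-off and the bound for the vertical integrals. Theorem \ref{T1} is proved in Section 3. Throughout, $p>n$, and $C$ denotes constants depending only on $n$, $p$, $\vartheta$ and $\Omega$.

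\section{A solenoidal cut-off near the boundary}

\subsection{Local coordinates}

Since $\Omega$ is uniformly $C^2$, there is $L_0\in(0,1]$ with the following property. Each boundary point is the origin of Cartesian coordinates in which
\[
\Omega\cap B_0(4L_0)=\{x\in B_0(4L_0)\mid x_n>h(x')\},
\]
where $h$ is of class $C^2$ on $\{|x'|\le4L_0\}$, $h(0)=0$ and $|\nabla'h|\le1/2$. For $0<L\le L_0$ we work in the cylinder
\[
Z=\{x\mid |x'|<L,\ h(x')<x_n<L\}.
\]
It is a Lipschitz domain with $\Omega\cap B_0(L)\subset Z\subset\Omega\cap B_0(\sqrt2L)$. Its vertical segments have length between $L/2$ and $3L/2$. A boundary point $y$ nearest to $x\in\bar Z$ lies in $B_0(4L)$, hence on the graph of $h$. Thus $x_n-h(x')\le\frac32|x-y|$, and in particular
\begin{equation}\label{dist}
d_\Omega(x)\ge\tfrac12\big(x_n-h(x')\big)\quad\text{for }x\in\bar Z.
\end{equation}

For $r\le L_0/16$, every $x_0\in\Omega$ is the vertex of a cone in $\Omega$ congruent to $\{|y'|<y_n<r\}$. Rescaling the embedding $W^{2,p}\subset C^1$ on the cone of height one gives
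\begin{equation}\label{sob}
r^{-2}|u(x_0)|+r^{-1}|\nabla u(x_0)|\le Cr^{-n/p}\big(r^{-2}\|u\|_{L^p(\Omega)}+\|\nabla^2u\|_{L^p(\Omega)}\big)
\end{equation}
for $u\in W^{2,p}(\Omega)$.

\subsection{A primitive of the velocity}

For a function $w$ on $Z$, we write
\[
Iw(x)=\int_{h(x')}^{x_n}w(x',s)\,ds,\qquad w^\flat(x)=w(x',h(x')),\qquad\nu=(-\nabla'h,1).
\]

\begin{lem}\label{cut}
Let $v\in W^{2,p}(Z)$ satisfy $\dv v=0$ and $v^\flat=0$, and let $V=Iv$. Then $V\in W^{2,p}(Z)$ and
\begin{equation}\label{V}
\nabla V=I\nabla v,\qquad\Delta V=I\Delta v+\sum_{j=1}^n\nu_j(\partial_jv)^\flat.
\end{equation}
For $\theta\in C_c^\infty(B_0(L))$, the field
\begin{equation}\label{u}
u=\theta v+(\partial_n\theta)V-(\nabla\theta\cdot V)e_n,
\end{equation}
extended by zero to $\Omega$, belongs to $W^{2,p}(\Omega)\cap L^p_\sigma(\Omega)\cap L^2_\sigma(\Omega)$ and vanishes on $\partial\Omega$.
\end{lem}

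\begin{proof}
For $w\in C^1(\bar Z)$ and $1\le j\le n$, we have
\[
\partial_jIw=I\partial_jw+\nu_jw^\flat.
\]
This is Leibniz's rule for $j<n$ and the fundamental theorem of calculus for $j=n$. It extends by density to $w\in W^{1,p}(Z)$, because $I$ is bounded on $L^p(Z)$ and $W^{1,p}(Z)\subset C(\bar Z)$. Applying it first to $v$ and then to the first derivatives of $v$, we obtain $V\in W^{2,p}(Z)$ and \eqref{V}.

In particular $\dv V=I\dv v=0$. Since also $\partial_nV=v$, we have $u=\partial_n(\theta V)-\dv(\theta V)e_n$, and so $\dv u=0$. Formula \eqref{u} shows that $u\in W^{2,p}(\Omega)$. Both $v$ and $V$ vanish on the graph of $h$, hence $u=0$ on $\partial\Omega$. The zero extension of $u$ to $\R^n$ is therefore solenoidal. Translating it slightly in the direction $e_n$ and mollifying, we approximate $u$ in $L^p\cap L^2$ by elements of $C^\infty_{c,\sigma}(\Omega)$.
\end{proof}

\subsection{The pressure on vertical segments}

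\begin{lem}\label{vert}
Let $L=\eta r\le L_0$ with $\eta\ge16$, and let $\nabla q\in L^p_{\loc}(\bar\Omega)\cap L^\infty_d(\Omega)$. Put
\[
N=\|\nabla q\|_{L^\infty_d(\Omega)},\qquad c=q(0,L),\qquad G(x')=\int_{h(x')}^L|\nabla q(x',s)|\,ds.
\]
Then $|q-c|\le G+4N$ a.e. in $Z$, and
\begin{equation}\label{G}
\|G\|_{L^p(Z)}\le CL^{n/p}\Big(N\log\eta+r^{1-n/p}\sup_{y\in Z}\|\nabla q\|_{L^p(\Omega_{y,r})}\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $q$ is locally Lipschitz in $\Omega$. On the top of $Z$ we have $d_\Omega\ge L/4$ by \eqref{dist}, so $|q(x',L)-c|\le4N$. Since $|q(x)-q(x',L)|\le G(x')$ a.e., the first assertion follows.

We split the integral defining $G$ at the height $h(x')+r$. By \eqref{dist}, the upper part is at most
\[
\int_r^{3L/2}\frac{2N}{t}\,dt\le CN\log\eta.
\]
Call the lower part $H(x')$, and let $\Lambda=\{x\in Z\mid x_n<h(x')+r\}$. H\"older's inequality gives
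\[
\int_ZH^p\,dx\le2Lr^{p-1}\int_\Lambda|\nabla q|^p\,dx.
\]
The layer $\Lambda$ is covered by $C\eta^{n-1}$ balls of radius $r$ centered in $\Lambda$. Indeed, take a maximal $r$-separated subset of $\Lambda$. The balls of radius $r/2$ about its points are disjoint and lie in $\{|x'|<2L,\ |x_n-h(x')|<2r\}$, which has volume $CL^{n-1}r$. Since $Lr^{p-1}\eta^{n-1}=L^nr^{p-n}$, we obtain \eqref{G}.
\end{proof}

\section{The a priori estimate}

\subsection{The $L^p$-resolvent estimate}

Let $\tilde L^p=L^p(\Omega)\cap L^2(\Omega)$, with the maximum of the two norms. We quote the following result.

\begin{prop}[{\cite[Theorem 1.3]{FKS}}]\label{Lp}
Let $\Omega$ be a uniformly $C^2$-domain, $2\le p<\infty$ and $\vartheta\in(\pi/2,\pi)$. For $g\in\tilde L^p$ and $\lambda\in\Sigma_{\vartheta,1}$, there is exactly one pair $(u,\nabla\tilde q)$ with $u\in W^{2,p}\cap W^{2,2}\cap L^p_\sigma\cap L^2_\sigma$, $u=0$ on $\partial\Omega$ and $\nabla\tilde q\in\tilde L^p$ such that $\lambda u-\Delta u+\nabla\tilde q=g$ in $\Omega$. It satisfies
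\begin{equation}\label{lp}
|\lambda|\|u\|_{\tilde L^p}+\|\nabla^2u\|_{\tilde L^p}+\|\nabla\tilde q\|_{\tilde L^p}\le C\|g\|_{\tilde L^p}.
\end{equation}
\end{prop}

In this section $g$ will be supported in a ball of radius at most one, so that $\|g\|_{\tilde L^p}\le C\|g\|_{L^p}$. Away from the boundary we use only the scalar estimate
\begin{equation}\label{heat}
|\lambda|\|u\|_{L^p(\R^n)}+\|\nabla^2u\|_{L^p(\R^n)}\le C\|(\lambda-\Delta)u\|_{L^p(\R^n)}
\end{equation}
for $u\in W^{2,p}(\R^n)$ and $|\arg\lambda|<\vartheta$, which follows from Mikhlin's theorem.

\subsection{A local inequality}

From now on we abbreviate
\[
M(x,\lambda)=M_p(v,q)(x,\lambda),\qquad N=\|\nabla q\|_{L^\infty_d(\Omega)},\qquad\delta_\eta=(\eta/L_0)^2.
\]
The next lemma requires neither strict admissibility nor $\dv f=0$.

\begin{lem}\label{local}
Let $\Omega$ be a uniformly $C^2$-domain. There is a constant $C_0$ with the following property. Let $\eta\ge16$, $\lambda\in\Sigma_{\vartheta,\delta_\eta}$ and $r=|\lambda|^{-1/2}$, and let $(v,q)$ be a solution of \eqref{s1}--\eqref{s3} with $f\in L^\infty(\Omega)$. Then, for every $x_0\in\Omega$,
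\begin{equation}\label{loc}
M(x_0,\lambda)\le C_0\eta^{n/p}\|f\|_\infty+\varepsilon_\eta\Big(\frac Nr+\sup_{y\in\Omega_{x_0,2\eta r}}M(y,\lambda)\Big),
\end{equation}
where $\varepsilon_\eta=C_0\eta^{n/p-1}\log\eta$.
\end{lem}

\begin{proof}
Let $L=\eta r$, so that $L<L_0$. Denote the supremum in \eqref{loc} by $m$; it is finite by the local regularity in \eqref{class}. Fix $\chi\in C_c^\infty(B_0(1))$ with $\chi=1$ on $B_0(1/2)$.

\smallskip\noindent
\emph{Case} (I) $d_\Omega(x_0)<L/4$. We use the coordinates of Section 2 at a boundary point nearest to $x_0$. Then
\[
\Omega_{x_0,r}\subset B_0(L/2),\qquad Z\subset\Omega_{x_0,2L}.
\]
Let $\theta(x)=\chi(x/L)$, let $V$ and $u$ be as in Lemma \ref{cut}, and let $\tilde q=\theta(q-c)$ with $c$ as in Lemma \ref{vert}. The pair $(u,\nabla\tilde q)$ belongs to the class in Proposition \ref{Lp} and coincides with $(v,\nabla q)$ on $\Omega_{x_0,r}$. By \eqref{sob} and \eqref{lp},
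\begin{equation}\label{Mg}
M(x_0,\lambda)\le Cr^{-n/p}\|g\|_{L^p(Z)},\qquad g=\lambda u-\Delta u+\nabla\tilde q.
\end{equation}

To compute $g$, write $u=\theta v+EV$, where $E$ is the matrix given by $Ew=(\partial_n\theta)w-(\nabla\theta\cdot w)e_n$. The product rule and \eqref{s1} give
\begin{align*}
g={}&\theta f+(q-c)\nabla\theta-2\sum_j\partial_j\theta\,\partial_jv-(\Delta\theta)v\\
&+E(\lambda-\Delta)V-2\sum_j(\partial_jE)\partial_jV-(\Delta E)V,
\end{align*}
while \eqref{V} and \eqref{s1} give
\[
(\lambda-\Delta)V=I(f-\nabla q)-\sum_j\nu_j(\partial_jv)^\flat.
\]
On $\bar Z$ we have $|\nabla v|\le rm$. Integrating upwards from the boundary, we find
\[
|v|+|\nabla V|\le CLrm,\qquad|V|\le CL^2rm,
\]
and
\[
|(\lambda-\Delta)V|\le C(L\|f\|_\infty+G+rm).
\]
Moreover $|q-c|\le G+4N$, $|\nabla^k\theta|\le CL^{-k}$ and $|\nabla^kE|\le CL^{-k-1}$. Together these yield the pointwise bound
\[
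|g|\le C\Big(\|f\|_\infty+\frac{rm+N+G}{L}\Big)\quad\text{a.e. in }Z.
\]
By \eqref{G}, $\|G\|_{L^p(Z)}\le CL^{n/p}(N\log\eta+rm)$. Hence
\[
\|g\|_{L^p(Z)}\le CL^{n/p}\Big(\|f\|_\infty+\frac m\eta+\frac{\log\eta}{\eta}\,\frac Nr\Big),
\]
and \eqref{loc} follows from \eqref{Mg}.

\smallskip\noindent
\emph{Case} (II) $d_\Omega(x_0)\ge L/4$. Let $\theta(x)=\chi(8(x-x_0)/L)$ and $u=\theta v$, so that $u=v$ on $B_{x_0}(r)$. On $B_{x_0}(L/8)$ we have $|\nabla q|\le8N/L$, $|\nabla v|\le rm$ and $|v|\le r^2m$. Therefore
\[
|(\lambda-\Delta)u|=\Big|\theta(f-\nabla q)-2\sum_j\partial_j\theta\,\partial_jv-(\Delta\theta)v\Big|\le C\Big(\|f\|_\infty+\frac NL+\frac m\eta\Big).
\]
By \eqref{sob} and \eqref{heat}, the terms of $M(x_0,\lambda)$ that involve $v$ are at most $C\eta^{n/p}$ times the last expression. The term involving $\nabla q$ is at most $CN/L$. This proves \eqref{loc}.
\end{proof}

\subsection{Absorption}

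To absorb the supremum in \eqref{loc}, we must know that $M$ is bounded on $\Omega$. This is clear if $\Omega$ is bounded. In general it follows from \eqref{loc} itself, by an iteration over scales in the manner of Simon \cite{Si}.

\begin{lem}\label{fin}
In the situation of Lemma \ref{local}, assume that $\varepsilon_\eta\le6^{-n}/8$. Then $\sup_{x\in\Omega}M(x,\lambda)<\infty$.
\end{lem}

\begin{proof}
Let $\lambda_k=4^k\lambda$ and $r_k=2^{-k}r$. The pair $(v,q)$ is also a solution for the parameter $\lambda_k$ and the force $f+(\lambda_k-\lambda)v$. This force is bounded by $4^k(\|f\|_\infty+|\lambda|\|v\|_\infty)$. Each set $\Omega_{y,r_k}$ is covered by $5^n$ balls of radius $r_{k+1}$ centered in it, so
\begin{equation}\label{dbl}
M(y,\lambda_k)\le6^n\sup_{z\in\Omega_{y,r_k}}M(z,\lambda_{k+1}).
\end{equation}

Fix $x_0\in\Omega$ and put
\[
\rho_0=r,\qquad\rho_{k+1}=\rho_k+(2\eta+1)r_k,\qquad a_k=4^{-k}\sup_{x\in\Omega_{x_0,\rho_k}}M(x,\lambda_k).
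\]
The radii $\rho_k$ are bounded. On bounded subsets of $\Omega$, the functions $v$ and $\nabla v$ are bounded, and $\nabla^2v$ and $\nabla q$ belong to $L^p$. Hence the sequence $(a_k)$ is bounded. By \eqref{loc} for $\lambda_k$ and by \eqref{dbl},
\[
a_k\le K+4\cdot6^n\varepsilon_\eta\,a_{k+1}\le K+\tfrac12a_{k+1},
\]
where $K=C_0\eta^{n/p}(\|f\|_\infty+|\lambda|\|v\|_\infty)+\varepsilon_\eta N/r$. It follows that $M(x_0,\lambda)\le\sup_ka_k\le2K$, and $K$ does not depend on $x_0$.
\end{proof}

The hypotheses on $\Omega$ and $f$ enter through the following observation of Abe and Giga \cite[Lemma 2.8]{AG2}, whose proof we include.

\begin{lem}\label{pres}
Let $\Omega$ be as in Theorem \ref{T1}, and let $(v,q)$ be a solution of \eqref{s1}--\eqref{s3} with $f\in L^\infty_\sigma(\Omega)$ and $\nabla v\in L^\infty(\Omega)$. Then $N\le4C_\Omega\|\nabla v\|_\infty$.
\end{lem}

\begin{proof}
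Let $\omega_{ij}=\partial_jv_i-\partial_iv_j$ and $W=-\omega n_\Omega$. Since $\omega$ is antisymmetric, $W$ is tangential. Also $|W|\le2\|\nabla v\|_\infty$, and $\Delta v_i=\sum_j\partial_j\omega_{ij}$ by \eqref{s2}. Let $\varphi$ be a test function for \eqref{neu}. Both $f$ and $v$ are orthogonal to $\nabla\varphi$, so
\begin{align*}
\int_\Omega q\Delta\varphi\,dx&=-\int_\Omega\nabla q\cdot\nabla\varphi\,dx=-\int_\Omega\Delta v\cdot\nabla\varphi\,dx\\
&=\sum_{i,j}\int_\Omega\omega_{ij}\partial_i\partial_j\varphi\,dx+\int_{\partial\Omega}W\cdot\nabla\varphi\,d\mathcal H^{n-1}.
\end{align*}
The sum vanishes by antisymmetry. It remains to apply \eqref{adm} to the real and imaginary parts of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $p>n$, we have $\varepsilon_\eta\to0$ as $\eta\to\infty$. Fix $\eta\ge16$ such that
\[
\varepsilon_\eta\le6^{-n}/8,\qquad(1+4C_\Omega)\varepsilon_\eta\le1/2,
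\]
and let $\delta=\delta_\eta$. For $\lambda\in\Sigma_{\vartheta,\delta}$, the number $\bar M=\sup_{x\in\Omega}M(x,\lambda)$ is finite by Lemma \ref{fin}. Lemma \ref{pres} gives $N/r\le4C_\Omega\bar M$. Taking the supremum over $x_0$ in \eqref{loc}, we obtain
\[
\bar M\le C_0\eta^{n/p}\|f\|_\infty+\tfrac12\bar M.
\]
This is \eqref{main} with $C=2C_0\eta^{n/p}$.
\end{proof}

\appendix

\section{From the estimate to the semigroup}

This appendix is not needed for Theorem \ref{T1}. It supplies the details of the approximation argument outlined in \cite[Section 1]{AGH}. We begin with a density lemma, proved by the usual duality method.

\begin{lem}\label{dens}
If $\Omega$ is a uniformly $C^2$-domain and $p>n$, then $W^{1,p}_0(\Omega)\cap L^2_\sigma(\Omega)\subset C_{0,\sigma}(\Omega)$.
\end{lem}

\begin{proof}
Let $v\in W^{1,p}_0\cap L^2_\sigma$. Then $v\in C_0(\Omega)$ by the Sobolev embedding. By the Hahn--Banach theorem, it suffices to prove $\int v\cdot d\mu=0$ for every finite vector measure $\mu$ on $\Omega$ that annihilates $C^\infty_{c,\sigma}$. By de Rham's theorem, $\mu=\nabla P$ with $P\in BV_{\loc}(\Omega)$.

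Let $s=L_0/8$ and $\beta(x)=|\mu|(\Omega_{x,2L_0})$, so that $\beta\in L^1\cap L^\infty$. We apply the Sobolev--Poincar\'e inequality in $B_x(2s)$ if $d_\Omega(x)\ge2s$, and otherwise in a cylinder $Z$ with $L=L_0$. This gives constants $c_x$ with
\[
\|P-c_x\|_{L^{n/(n-1)}(\Omega_{x,2s})}\le C\beta(x),\qquad x\in\Omega.
\]
Take $0\le\rho\in C_c^\infty(B_0(s))$ with $\rho=1$ on $B_0(s/2)$, and put
\[
Q(x)=\int_\Omega\rho(x-y)P(y)\,dy\Big/\int_\Omega\rho(x-y)\,dy.
\]
By the cone property, the denominator is bounded below on $\Omega$ by a positive constant. Hence $|Q-c_x|+|\nabla Q|\le C\beta(x)$ on $\Omega_{x,s}$. It follows that $\nabla Q\in L^1\cap L^2$ and $\|P-Q\|_{L^1(\Omega_{x,s})}\le C\beta(x)$. Integrating in $x$, we obtain $P-Q\in L^1(\Omega)$.

Now $\int v\cdot\nabla Q\,dx=0$, because $v\in L^2_\sigma$. Let $\chi_R(x)=\chi(x/R)$ with $\chi$ as in Section 3. Approximating $\chi_Rv$ in $W^{1,p}$ by test functions, and using $P-Q\in L^{n/(n-1)}_{\loc}(\bar\Omega)$, we get
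\[
\int_\Omega\chi_Rv\cdot d\nabla(P-Q)=-\int_\Omega(P-Q)\,v\cdot\nabla\chi_R\,dx.
\]
The right-hand side tends to zero as $R\to\infty$. Thus $\int v\cdot d\mu=0$.
\end{proof}

Fix $p>n$, and let $X=C_{0,\sigma}(\Omega)$ or $X=L^\infty_\sigma(\Omega)$. The \emph{Stokes operator} on $X$ is $Av=\Delta v-\nabla q$. Its domain consists of those $v\in X$ with $v=0$ on $\partial\Omega$ for which some $\nabla q$ satisfies \eqref{class} and $\Delta v-\nabla q\in X$. Lemma \ref{pres}, applied to the velocity zero, shows that $\nabla q$ is determined by $v$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\vartheta\in(\pi/2,\pi)$ and $\lambda\in\Sigma_{\vartheta,\delta}$. Theorem \ref{T1} gives $|\lambda|\|v\|_\infty\le C\|(\lambda-A)v\|_\infty$ for $v\in D(A)$. We show that $\lambda-A$ is onto.

For $f\in C^\infty_{c,\sigma}$, let $(v,\nabla q)$ be given by Proposition \ref{Lp}. Then $v\in C_{0,\sigma}$ by Lemma \ref{dens}. Since $q$ is harmonic and $\nabla q\in L^2\cap L^p\subset L^n$, the mean value property gives $d_\Omega|\nabla q|\le C\|\nabla q\|_{L^n}$. Hence $v\in D(A)$ and $(\lambda-A)v=f$.

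A general $f\in X$ is the limit of a uniformly bounded sequence $f_k\in C^\infty_{c,\sigma}$. In case (i) the convergence is uniform. In case (ii) it holds a.e., by \cite[Lemma 6.3]{AG1} and \cite[Lemma 5.1]{AG2}. By \eqref{main} and Lemma \ref{pres}, the corresponding solutions $(v_k,\nabla q_k)$ are bounded in the spaces \eqref{class}. A subsequence therefore converges weakly to a solution $(v,\nabla q)$ with force $f$, and the velocities converge locally uniformly. In case (i), \eqref{main} shows that $(v_k)$ is a Cauchy sequence in $C_{0,\sigma}$. In case (ii), dominated convergence gives $v\in L^\infty_\sigma$. In both cases $v\in D(A)$ and $(\lambda-A)v=f$.

Thus $\|(\lambda-A)^{-1}\|\le C/|\lambda|$ on $\Sigma_{\vartheta,\delta}$, where $\vartheta<\pi$ is arbitrary. Consequently $A$ generates an analytic semigroup of angle $\pi/2$, which is strongly continuous at zero exactly when $D(A)$ is dense \cite[Section 3.7]{ABHN}. In case (i), $D(A)$ contains $C^\infty_{c,\sigma}$ and is dense. In case (ii), $D(A)$ consists of continuous fields. It is not dense, because $L^\infty_\sigma$ contains discontinuous fields, such as a rigid rotation of a small ball extended by zero.
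\end{proof}

\end{document}
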